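# A balance law for Schwarz reflection and the kernel of the double layer potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebenfelt, Khavinson and Shapiro proved that their matching problem has no nontrivial solution on the boundary of an $R$-domain of degree at least two. We prove an obstruction that applies to every piecewise algebraic Jordan curve and contains their theorem. It excludes every algebraic curve whose leading form is not divisible by $x^2+y^2$, and every polygon. Apart from circles, it also excludes all trigonometric polynomial curves and all boundary curves of quadrature domains. We deduce that the planar double layer operator is generically injective. In the other direction, we construct a smooth algebraic curve that admits a solution and lies on no rational lemniscate.

## 1. Introduction

Let $\Gamma\subset\mathbb C$ be a Jordan curve, with interior $\Omega_+$ and exterior $\Omega_-$ in the Riemann sphere $\widehat{\mathbb C}$. The *matching problem* of [EKS] asks for nonconstant functions $f,g$, holomorphic in $\Omega_+,\Omega_-$ respectively and continuous up to $\Gamma$, with $f=\bar g$ on $\Gamma$.

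We combine $f$ and $\bar g$ into one function. A **matching function** is a continuous map $F:\widehat{\mathbb C}\to\mathbb C$ that is holomorphic in $\Omega_+$ and antiholomorphic in $\Omega_-$. We call $\Gamma$ **rigid** if every matching function is constant.

The problem comes from the double layer (Neumann–Poincaré) operator
$$K\varphi(z)=\frac1{2\pi}\int_\Gamma\varphi(\zeta)\,\operatorname{Im}\frac{d\zeta}{\zeta-z},\qquad z\in\Gamma .$$
For analytic $\Gamma$, this operator has a nonzero Hölder null vector exactly when there is a nonconstant Hölder matching function [EKS, Theorem 1.20].

### Previous results

- The main theorem of [EKS], Theorem 3.19, says that $\Gamma$ is rigid if $\Omega_+=\phi(\mathbb D)$, where $\phi$ is rational of degree at least 2 and univalent near $\overline{\mathbb D}$. Noncircular ellipses are also rigid [EKS, Theorem 3.21].
- Melnikov observed that a Jordan curve which is a whole rational lemniscate $\{|R|=c\}$ is not rigid [EKS, Theorem 2.1]. The authors of [EKS] knew no other solutions.
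- Lazebnik, Parisé and Younsi [LPY] found the first other solutions: curves of any Hausdorff dimension between 1 and 2. They also gave further examples of rigid curves. To our knowledge, lemniscates have remained the only known smooth solutions.
- Ando, Kang, Miyanishi and Putinar [AKMP] asked whether the Neumann–Poincaré operator is injective for generic smooth boundaries.

### New results

Call $\Gamma$ **algebraic** if it lies in the zero set of a nonzero polynomial $P\in\mathbb R[x,y]$. We allow $P$ to be reducible and $\Gamma$ to have corners and cusps.

Let $V$ be the Zariski closure of $\{(z,\bar z):z\in\Gamma\}$ in $\widehat{\mathbb C}\times\widehat{\mathbb C}$. We say that $w$ is a **reflection** of $z$ if $(z,\bar w)\in V$. This is the multivalued Schwarz reflection, and it is a symmetric relation. The **orbit** of $z$ consists of $z$ and all points reached from it by finitely many reflections.

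A **curvilinear polygon** is a Jordan curve made of finitely many compact subarcs of regular analytic arcs, meeting at angles in $(0,2\pi)$. Regular analytic Jordan curves are included.

**Theorem A (balance law).** *Let $\Gamma$ be an algebraic Jordan curve that is not rigid. Then:*

*(a) For all but countably many orbits $O$, there is a bijection $O\cap\Omega_+\to O\cap\Omega_-$ under which each point is joined to its image by an odd number of reflections.*

*(b) No orbit is contained in $\Omega_+$ or in $\Omega_-$.*

*The same conclusions hold if $\Gamma$ is an algebraic curvilinear polygon and $K$ has a nonzero null vector in $L^1(\Gamma)$.*

By a **quadrature domain** we mean a domain $D\subset\widehat{\mathbb C}$, bounded by finitely many disjoint Jordan curves in $\mathbb C$, that carries a meromorphic function $S$ extending continuously to $\partial D$ with $S(z)=\bar z$ there.

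**Theorem B.** *A Jordan curve $\Gamma$ is rigid in each of the following cases.*

1. *$\Gamma\subset\{P=0\}$, and the homogeneous part of $P$ of highest degree is not divisible by $x^2+y^2$.*
2. *$\Gamma$ is a finite union of arcs, each of which lies on a curve as in (1) or has a polynomial parametrization. This includes all polygons and polynomial splines.*
3. *$\Gamma$ is a boundary component of a quadrature domain $D$, and $\partial D$ is not a circle. Cusps and any finite connectivity are allowed.*
4. *$\Gamma$ is parametrized injectively by a trigonometric polynomial and is not a circle.*

*In each case, if $\Gamma$ is a curvilinear polygon, then $K$ is injective on $L^1(\Gamma)$.*

Case (3) alone contains Theorems 3.19 and 3.21 of [EKS]. Case (1) covers all polynomials of degree at most $d$ outside a linear subspace of real codimension two. It is the best possible condition on the leading form: the polynomial $(x^2+y^2-1)H$, with $H$ homogeneous, has leading form $(x^2+y^2)H$ and vanishes on a circle.

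The next theorem answers the question of [AKMP] in the plane.

**Theorem C.** *Let $2\le m\le\infty$. In the space of $C^m$ embeddings of the circle into $\mathbb C$, those for which $K$ is injective on $L^2$ form a dense $G_\delta$ set.*

Finally, lemniscates do not account for all solutions, even among smooth algebraic curves.

**Theorem D.** *There is a regular analytic, algebraic Jordan curve $\Gamma$ that is not contained in any rational lemniscate and has a nonconstant matching function that is real-analytic on $\Gamma$. In particular, $K$ has a nontrivial kernel on this curve.*

We do not claim that the conditions in Theorem A are sufficient, and we do not classify all nonrigid curves.

The idea of continuing the matching relation by Schwarz reflection comes from [EKS]. We replace their maximum principle argument by a signed count along orbits. For quadrature domains we use the Schottky double as in [Gu], and iterate the reflection as in [LM]. Conformal welding, used for Theorem D, was applied to the matching problem in [LPY].

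## 2. Preliminaries

Let $\Gamma$ be algebraic. Since $\Gamma$ has no isolated points, each irreducible component of $V$ is a curve containing infinitely many points $(z,\bar z)$. So no component is a horizontal or vertical line, and every point has finitely many reflections. The map $(z,w)\mapsto(\bar w,\bar z)$ preserves algebraic sets and fixes each $(z,\bar z)$. It therefore preserves $V$, which proves that reflection is symmetric.

For $k\ge0$, let $\mathcal R^k$ be the set of pairs $(z_0,z_k)$ joined by a chain $z_0,z_1,\dots,z_k$ of reflections. The tuples $(z_0,\bar z_1,z_2,\bar z_3,\dots)$ arising from such chains form an algebraic subset of $\widehat{\mathbb C}^{k+1}$. Projections of projective algebraic sets are algebraic. Hence $\mathcal R^k$ is a closed real-analytic subset of $\widehat{\mathbb C}^2$. The identity theorem gives the following persistence principle.

> **(P)** If a real-analytic map from a connected real-analytic manifold to $\widehat{\mathbb C}^2$ sends a nonempty open set into $\mathcal R^k$, then its whole image lies in $\mathcal R^k$.

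Let $\Sigma$ be the set of points at which $\Gamma$ is not a regular analytic curve. It is finite, because we may take $P$ square-free, and then $P$ and $\nabla P$ have finitely many common zeros.

The local Schwarz reflections at points of $\Gamma\setminus\Sigma$ patch together to an anticonformal involution $r$ of an open neighbourhood $N$ of $\Gamma\setminus\Sigma$, disjoint from $\Sigma$. We can take $N$ arbitrarily small, by replacing any smaller neighbourhood $N'$ with $N'\cap r(N')$. For small $N$, the map $r$ exchanges $N\cap\Omega_+$ and $N\cap\Omega_-$, and
$$(z,r(z))\in\mathcal R^1\qquad(z\in N).$$
The last assertion holds because the holomorphic map $z\mapsto(z,\overline{r(z)})$ sends $\Gamma\setminus\Sigma$ into $V$.

Call $F:\widehat{\mathbb C}\setminus\Gamma\to\mathbb C$ **admissible** if it is holomorphic in $\Omega_+$, antiholomorphic in $\Omega_-$, and satisfies:

- (i) $F\circ r=F$ near each point of $\Gamma\setminus\Sigma$;
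- (ii) $F$ has a finite limit, denoted $F(p)$, at each $p\in\Sigma$.

Every matching function is admissible. Indeed, near a regular point of $\Gamma$, the function $F-F\circ r$ is holomorphic on the $\Omega_+$ side and tends to zero on an analytic arc, so it vanishes. By (i), a nonconstant admissible function is nonconstant on each side.

## 3. The balance law

In this section we prove (a) and (b) of Theorem A whenever there is a nonconstant admissible function $F$.

Shrink $N$ so that $F\circ r=F$ on $N\setminus\Gamma$. Choose an open neighbourhood $G_0\subset N$ of $\Gamma\setminus\Sigma$ with $\overline{G_0}\subset N\cup\Sigma$, and put
$$G=G_0\cap r(G_0),\qquad Z=\widehat{\mathbb C}\setminus G .$$
Then $r(G)=G$, the set $Z$ is compact, $Z\cap\Gamma=\Sigma$, and $F$ is continuous on $Z$. Every point outside $N\cup\Sigma$ is interior to $Z$. We can also arrange that any one prescribed point off $\Gamma$ is interior to $Z$.

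Let $E$ be the countable set consisting of $F(\Sigma)$ and the critical values of $F$ in $\Omega_+\cup\Omega_-$. For $y\notin E$ and $z\in F^{-1}(y)$, let $\alpha_z$ be the local inverse of $F$ with $\alpha_z(y)=z$. It is real-analytic.

Call $z,z'\in F^{-1}(y)$ **linked** if, for some $k\geq 0$,
$$(\alpha_z(x),\alpha_{z'}(x))\in\mathcal R^k\quad\text{for all $x$ near $y$},$$
where $k$ is even if $z,z'$ lie on the same side of $\Gamma$ and odd otherwise. This is an equivalence relation. Linked points lie in the same orbit. If $z\in N$, then $z$ and $r(z)$ are linked, since $\alpha_{r(z)}=r\circ\alpha_z$.

**Lemma 1.** *For every $y\notin E$ and every linkage class $c\subset F^{-1}(y)$, the set $c\cap Z$ is finite and has equally many points in $\Omega_+$ and $\Omega_-$.*

*Proof.* Fix $y\notin E$. The set $F^{-1}(y)\cap Z$ is compact, misses $\Sigma$, and is discrete. Write it as $\{z_1,\dots,z_m\}$, where $m$ may be zero. Put $\alpha_j=\alpha_{z_j}$, and let $\varepsilon_j=\pm1$ according as $z_j\in\Omega_\pm$.

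If $z_j\in N$, then $r(z_j)$ also lies in $F^{-1}(y)\cap Z$. Call it $z_{j^*}$. It is linked to $z_j$, and $\varepsilon_{j^*}=-\varepsilon_j$.

Choose a disc $B$ about $y$ so small that:

- the $\alpha_j$ are defined on $B$ and have disjoint images;
- $F^{-1}(B)\cap Z\subset\bigcup_j\alpha_j(B)$, which is possible because $Z$ is compact;
- if $z_j\notin N$, then $\alpha_j(B)\subset Z$;
- if $z_j\in N$, then $\alpha_j(B)\subset N$ and $r\circ\alpha_j=\alpha_{j^*}$.

Let $x\in B\setminus E$. By (P), the points $\alpha_i(x)$ and $\alpha_j(x)$ are linked if and only if $z_i$ and $z_j$ are. Thus linkage partitions $\{1,\dots,m\}$ into blocks $J$ that do not depend on $x$.

Since $r(G)=G$, the indices $j\in J$ for which $\alpha_j(x)\notin Z$ occur in pairs $j,j^*$ of opposite sign. Therefore
$$\sum_{j\in J,\ \alpha_j(x)\in Z}\varepsilon_j=\sum_{j\in J}\varepsilon_j .$$
The assertion of the lemma at $x$ says that the left side vanishes for every block $J$. The right side does not depend on $x$.

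So the set of values at which the assertion holds is open and closed in $\mathbb C\setminus E$. It is nonempty, because it contains all values outside $E$ and the bounded set $F(Z)$. The complement of a countable subset of the plane is connected, and the lemma follows. ∎

**Proof of (a).** The set $F^{-1}(E)$ is countable, so only countably many orbits meet it. For any other orbit $O$, the set $O\setminus\Gamma$ is a union of linkage classes. In each class $c$, Lemma 1 pairs the points of $c\cap Z$ across $\Gamma$, and $r$ pairs those of $c\cap G$. Linked points on opposite sides are joined by an odd number of reflections. ∎

**Proof of (b).** Let $z_0\in\Omega_-$. We show that its orbit meets $\Omega_+\cup\Sigma$. The argument with the sides exchanged is the same.

Arrange that $z_0$ is interior to $Z$, and put $y_0=F(z_0)$. Choose a neighbourhood $U\subset Z\cap\Omega_-$ of $z_0$ and a disc $B$ about $y_0$ such that, in suitable coordinates, $F:U\to B$ is a conjugated power map centred at $z_0$.

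Take points $z_n\to z_0$ in $U\setminus\{z_0\}$ with $F(z_n)\notin E$. By Lemma 1, $z_n$ is linked to some $w_n\in Z\cap\Omega_+$. After passing to a subsequence,
$$w_n\to q\in Z\cap\overline{\Omega_+}\subset\Omega_+\cup\Sigma,\qquad F(q)=y_0 .$$

There is a connected open set $W\subset\Omega_+$ that contains all points of $\Omega_+$ sufficiently near $q$ and satisfies $F(W)\subset B$. This is clear if $q\in\Omega_+$. If $q\in\Sigma$, it follows from (ii) and Carathéodory's theorem that $\overline{\Omega_+}$ is a closed topological disc. The set $W^*=W\setminus F^{-1}(y_0)$ is also connected, since we have removed a discrete closed subset.

The real-analytic surface
$$Y=\{(z,w)\in U\times W^*:F(z)=F(w)\}$$
is a finite unbranched covering of $W^*$. Fix $n$ with $w_n\in W$, and let $Y_0$ be the component of $Y$ containing $(z_n,w_n)$. Since these points are linked, an open part of $Y_0$ lies in some $\mathcal R^k$. By (P), $Y_0\subset\mathcal R^k$.

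The component $Y_0$ projects onto $W^*$. If $(z,w)\in Y_0$ and $w\to q$, then $F(z)\to y_0$, so $z\to z_0$. As $\mathcal R^k$ is closed, $(z_0,q)\in\mathcal R^k$. ∎

This proves Theorem A for nonrigid curves.

## 4. Integrable null vectors

To finish the proof of Theorem A, we show that a nonzero null vector $\varphi\in L^1(\Gamma)$ on a curvilinear polygon yields a nonconstant admissible function. Since $K$ has a real integral kernel, we may assume $\varphi$ is real. Put
$$\mathcal C(z)=\frac1{2\pi i}\int_\Gamma\frac{\varphi(\zeta)\,d\zeta}{\zeta-z}.$$

We use two classical facts [Go, Chapter X]. First, $\mathcal C$ has nontangential limits $\mathcal C_\pm=\pm\varphi/2+\mathrm{p.v.}\,\mathcal C$ almost everywhere. Second, a holomorphic function with nontangential limit zero on a boundary set of positive length vanishes identically (Luzin–Privalov).

The first fact gives, almost everywhere,
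$$\mathcal C_+-\mathcal C_-=\varphi,\qquad \mathcal C_++\overline{\mathcal C_-}=2K\varphi=0 .$$
Define $F=\mathcal C$ in $\Omega_+$ and $F=-\overline{\mathcal C}$ in $\Omega_-$. If $F$ were constant, it would equal $F(\infty)=0$, forcing $\varphi=0$. The second fact, applied to $F-F\circ r$, gives (i). Dominated convergence gives
$$\operatorname{dist}(z,\Gamma)\,|F(z)|\to0\qquad\text{as }z\to p\in\Sigma. \tag{1}$$
It remains to prove (ii).

**Lemma 2.** *Let $\Gamma$ be a curvilinear polygon. Suppose $F$ is holomorphic in $\Omega_+$, antiholomorphic in $\Omega_-$, and satisfies (i) and (1). Then $F$ has a finite limit at each $p\in\Sigma$.*

*Proof.* Take $p=0$. Let $A$ be a side with angle $\theta\ge\pi$ at $0$, and $A'$ the other side, with angle $\theta'=2\pi-\theta>0$. Conjugating $F$ if necessary, assume it is holomorphic in $A$. Rotate so that $A$ is asymptotic to the sector $0<\arg z<\theta$.

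Let $r_1,r_2$ be the reflections in the two arcs, tangent to $\arg z=0$ and $\arg z=\theta$ respectively. They are defined in a full neighbourhood of $0$. Their composition is holomorphic and has the form
$$\gamma(z)=r_2(r_1(z))=z\,e^{i\beta+\epsilon(z)},\qquad \beta=\theta-\theta'\in[0,2\pi),\quad \epsilon(0)=0 .$$
All statements below concern points sufficiently near $0$.

*Case 1: $\theta>\pi$.* Both $r_j$ map $A'$ into $A$. By (i) and the identity theorem, $F\circ r_j=F$ on $A'$. Hence
$$F\circ\gamma=F\ \text{ on } r_1(A'),\qquad F\circ\gamma^{-1}=F\ \text{ on } r_2(A'). \tag{2}$$

Put $a=\theta'/2$. The ray $L=\{\arg z=a\}$ lies in $r_1(A')$, and $\gamma(L)$ is tangent to $\arg z=\theta-a$. Let $\Delta\subset A$ be the sector between $L$ and $\gamma(L)$, including these two edges. By (1), $F(z)=o(1/|z|)$ in $\Delta$. Parametrize $\Delta$ by
$$\Psi(\rho e^{it})=\rho\exp\Big(i(a+t)+\frac t\beta\,\epsilon(\rho e^{ia})\Big),\qquad 0\le t\le\beta .$$
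In logarithmic coordinates, the differential of $\Psi$ is $I+O(\rho)$. Also $\Psi(\rho e^{i\beta})=\gamma(\Psi(\rho))$.

By (2), the function
$$H(\zeta)=F\big(\Psi(\zeta^{\beta/2\pi})\big),\qquad 0\le\arg\zeta\le2\pi,$$
is single-valued and locally Lipschitz on a punctured disc. Fix $1<\kappa<2\pi/\beta$. On a small enough punctured disc, $H$ is $\kappa$-quasiregular, and $H(\zeta)=o(|\zeta|^{-\beta/2\pi})$.

By Stoilow factorization, $H=h\circ\chi$, where $\chi$ is a $\kappa$-quasiconformal map of the plane fixing $0$ and $h$ is holomorphic in a punctured neighbourhood of $0$. Such maps $\chi$ are locally Hölder with exponent $1/\kappa$. (See [AIM] for both facts.) Thus $\chi(\zeta)=O(|\zeta|^{\beta/2\pi})$, and so $u\,h(u)\to0$ as $u\to0$. The singularity of $h$ is removable, and $F$ has a finite limit at $0$ within $\Delta$.

A point of $A$ between the first arc and $L$ lies in $r_1(A')$. Each application of $\gamma$ increases its argument by $\beta+o(1)$, and it cannot pass $\gamma(L)$ without first landing in $\Delta$. So it reaches $\Delta$ in a bounded number of steps, and by (2) the value of $F$ does not change. The same holds, with $\gamma^{-1}$, for points between $\gamma(L)$ and the second arc. Hence the limit exists within $A$. It is also the limit within $A'$, where $F=F\circ r_1$.

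*Case 2: $\theta=\pi$.* We show that $F$ is constant. If $\gamma$ were the identity, the two arcs would lie on one regular analytic curve, contrary to $0\in\Sigma$. In a local coordinate with $r_1(z)=\bar z$, we can therefore write
$$\gamma(z)=z+cz^{k+1}+\cdots,\qquad c\ne0,\ k\geq1 .$$
The identity $r_1\gamma r_1=\gamma^{-1}$ gives $\bar c=-c$. So $cz^k$ is real on the ray $\arg z=\pi/(2k)$, and this ray is an attracting direction for $\gamma$ or for $\gamma^{-1}$.

Fix a small $\eta>0$. By (i) and the identity theorem, $F\circ r_1=F$ on the part of $A$ between the first arc and $\arg z=\pi-\eta$. Likewise $F\circ r_2=F$ on the part of $A'$ between the second arc and $\arg z=-\eta$. Hence $F\circ\gamma=F$ for $\eta<\arg z<\pi-\eta$.

The Leau–Fatou theorem [Mi, §10] provides a conformal coordinate $\omega\sim\text{const}\cdot z^{-k}$ on a sector about our ray, in which $\gamma$ or $\gamma^{-1}$ becomes $\omega\mapsto\omega+1$. Its image contains a sector $T=\{|\arg(\omega-M)|<\delta\}$, with $M$ large and $\delta$ small.

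Write $F=h(\omega)$. On $T$ we have $h(\omega+1)=h(\omega)$, and $h(\omega)=O(|\omega|^{1/k})$ by (1). Every $\omega\in\mathbb C$ has an integer translate in $T$ of modulus $O(1+|\omega|)$. So $h$ extends to a periodic entire function of polynomial growth, and is constant. By (i), $F$ is constant on both sides. ∎

This completes the proof of Theorem A.

## 5. Proofs of Theorems B and C

**Proof of Theorem B.** In each case we show that $\Gamma$ is algebraic and that (a) or (b) fails. Both conclusions then follow from Theorem A. We write $p^\#(t)=\overline{p(\bar t)}$.

*Case (1).* Let $P_d$ be the leading form of $P$, and put
$$Q(z,w)=P\Big(\frac{z+w}2,\frac{z-w}{2i}\Big).$$
The polynomial $Q$ has degree $d$. Its coefficient of $z^d$ is $2^{-d}P_d(1,-i)$, which is nonzero because $P_d$ is real and not divisible by $x^2+y^2$. So $z\to\infty$ on $\{Q=0\}$ forces $w\to\infty$.

Since $V$ lies in the closure of $\{Q=0\}$, the only reflection of $\infty$ is $\infty$. Thus $\{\infty\}$ is an orbit contained in $\Omega_-$, and (b) fails.

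*Case (2).* For an arc $z=p(t)$, with $p$ a nonconstant polynomial and $t$ real, the points $(z,\bar z)$ lie on the algebraic curve $\{(p(t),p^\#(t)):t\in\widehat{\mathbb C}\}$. On this curve too, $z=\infty$ forces $w=\infty$. The property passes to finite unions, so $\{\infty\}$ is again an orbit.

*Case (3).* The domain $D$ is conformally equivalent to a domain with regular analytic boundary, by a map that extends to a homeomorphism of the closures. So we can form its Schottky double $X=\overline D\cup j(\overline D)$. This is a compact Riemann surface with an anticonformal involution $j$ whose fixed set is $\partial D$.

Define $\phi(z)=z$ and $\phi(jz)=\overline{S(z)}$ for $z\in\overline D$. By Morera's theorem, $\phi$ is meromorphic on $X$. Its degree $n$ is at least 2. Otherwise $\phi j\phi^{-1}$ would be an anticonformal involution of the sphere with fixed set $\partial D$, making $\partial D$ a circle.

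The set $\{(\phi(x),\overline{\phi(jx)}):x\in X\}$ is an irreducible algebraic curve containing $(z,\bar z)$ for all $z\in\Gamma$. Hence it equals $V$. Put $\sigma=\overline S$ on $\overline D$, and $\sigma(z)=z$ elsewhere. The pairs related by reflection are exactly $(z,\sigma(z))$ and $(\sigma(z),z)$ with $z\in\overline D$. So any two points of an orbit have a common forward image under iterates of $\sigma$. In particular, an orbit contains at most one fixed point of $\sigma$.

Let $\Omega$ be the side of $\Gamma$ containing $D$, and $\Omega'$ the other side. Every $w\in\Omega'$ is fixed by $\sigma$, so its orbit contains exactly one point of $\Omega'$. For all but finitely many such $w$, the set $\phi^{-1}(w)$ has $n$ points, all in $j(D)$. They give $n\ge2$ distinct reflections of $w$ in $D\subset\Omega$. Thus (a) fails for uncountably many orbits.

*Case (4).* Write $\Gamma=p(\mathbb T)$, where $p$ is a Laurent polynomial injective on the unit circle $\mathbb T$. Then
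$$V=\{(p(t),p^\#(1/t)):t\in\widehat{\mathbb C}\}.$$
If $p$ contains both positive and negative powers, both coordinates have poles exactly at $0$ and $\infty$. Then $\{\infty\}$ is an orbit.

Otherwise, replacing $t$ by $1/t$ if necessary, $p$ is a polynomial. By the argument principle it maps $\mathbb D$ conformally onto $\Omega_+$. Then $\Omega_+$ is a quadrature domain with $S(p(t))=p^\#(1/t)$, and case (3) applies. ∎

**Remark.** The parity in (a) also gives a converse to Melnikov's observation. Suppose $R$ is rational and nonconstant, $|R|=1$ on $\Gamma$, and $R$ has no poles in $\Omega_+$. Reflections satisfy $R(w)=1/\overline{R(z)}$, and $|R|<1$ in $\Omega_+$. If $\Gamma$ is not rigid, then (a) and the open mapping theorem give $|R|>1$ in $\Omega_-$, so $\Gamma$ is the whole lemniscate. We claim no priority for this consequence; compare [LPY].

**Proof of Theorem C.** For an embedding $\gamma:\mathbb R/2\pi\mathbb Z\to\mathbb C$, transfer $K$ to an operator $K_\gamma$ on $L^2(\mathbb R/2\pi\mathbb Z)$. Up to a sign determined by orientation, its integral kernel is
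$$\frac1{2\pi}\operatorname{Im}\frac{\gamma'(t)}{\gamma(t)-\gamma(s)}
=\frac1{2\pi}\,\frac{\operatorname{Im}\Big(\gamma'(t)\,\overline{\big(\gamma(t)-\gamma(s)-(t-s)\gamma'(t)\big)}\Big)}{|\gamma(t)-\gamma(s)|^2}.$$
By Taylor's formula, this function is bounded and depends continuously, in the supremum norm, on the $C^2$ embedding $\gamma$. So $\gamma\mapsto K_\gamma$ is norm continuous.

For $j\in\mathbb Z$ and $n\ge1$, let $\mathcal N_{j,n}$ be the set of $\gamma$ for which some $\varphi$ satisfies
$$\|\varphi\|_2\le1,\qquad K_\gamma\varphi=0,\qquad|\hat\varphi(j)|\ge1/n .$$
This set is closed, by norm continuity and weak compactness of the unit ball. The operator $K_\gamma$ is injective exactly when $\gamma$ lies in no $\mathcal N_{j,n}$, so injectivity holds on a $G_\delta$ set.

Embeddings whose image is not a circle form a dense open set, and trigonometric polynomials are dense in $C^m$. By Theorem B(4), our $G_\delta$ set is dense. ∎

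The question in [AKMP] concerns $K^*$ on $H^{-1/2}$. For smooth curves, its injectivity follows from that of $K$ on $L^2$. Indeed, if $K^*\psi=0$, then $\psi$ has mean zero because $K1=1/2$. Plemelj's identity $K\mathcal S=\mathcal SK^*$ for the single layer operator $\mathcal S$ gives $K\mathcal S\psi=0$, so $\mathcal S\psi=0$. Finally, $\mathcal S$ is injective on densities of mean zero. See [KPS] for these facts.

## 6. An algebraic solution that lies on no lemniscate

We now prove Theorem D.

### Step 1. An auxiliary curve

Let $\Lambda$ be the circle $|t-\tfrac12|=\tfrac{\sqrt5}2$. It surrounds $0$ and passes through $\pm i$. Reflection in $\Lambda$ is
$$\lambda(t)=\frac{\bar t+2}{2\bar t-1},\qquad\text{and}\qquad\lambda(-1/t)=-1/\lambda(t). \tag{3}$$
The circles $\Lambda$ and $-\Lambda$ cross at $i$ at an angle $\vartheta$ with $\cos\vartheta=3/5$. Since $2\cos\vartheta=6/5$ is not an algebraic integer, $\vartheta/\pi$ is irrational.

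For a positive integer $n$, put
$$\tau(s)=s\Big(\frac{s^2-2}{2s^2-1}\Big)^n,\qquad\text{so that}\qquad\tau(-s)=-\tau(s),\quad\tau(1/s)=1/\tau(s). \tag{4}$$
As $n\to\infty$, $\tau(2^nv)\to v$ locally uniformly on $\mathbb C\setminus\{0\}$. For large $n$, therefore, $\tau$ is univalent on the annulus $2^{n-2}<|s|<2^{n+2}$, and the preimage $C$ of $\Lambda$ in this annulus is a regular analytic Jordan curve. Moreover $2^{-n}C\to\Lambda$ smoothly.

Fix $n$ so large that $C$ is convex and surrounds $\overline{\mathbb D}$. Let $s_0\in C$ satisfy $\tau(s_0)=i$. Since $\tau$ is odd and conformal on the annulus, $-s_0\in C$, and the curves $C$ and $-C$ cross at $s_0$ at the angle $\vartheta$.

### Step 2. The curve $\Gamma$ and its matching function

The maps $J_\pm(s)=s\pm1/s$ are univalent on $|s|>1$. Let $D_\pm$ be the interior of the regular analytic Jordan curve $J_\pm(C)$.

Give $D_-$ the conjugate complex structure, and glue $\overline{D_+}$ to $\overline{D_-}$ by identifying $J_+(s)$ with $J_-(s)$ for $s\in C$. The identification is an analytic diffeomorphism. The result is thus a Riemann surface homeomorphic to the sphere, in which the seam is a regular analytic curve.

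By uniformization, we obtain a regular analytic Jordan curve $\Gamma\subset\mathbb C$, a conformal map $f_+:\Omega_+\to D_+$, and an anticonformal map $f_-:\Omega_-\to D_-$. These maps and their inverses extend analytically across the boundaries. For each $z\in\Gamma$ there is $s\in C$ with
$$f_+(z)=s+1/s,\qquad f_-(z)=s-1/s. \tag{5}$$
Consequently
$$F=f_+^2-2\ \text{ on }\overline{\Omega_+},\qquad F=f_-^2+2\ \text{ on }\overline{\Omega_-}$$
is a nonconstant matching function, real-analytic on $\Gamma$. By [EKS, Theorem 1.20], $K$ has a nontrivial kernel.

### Step 3. $\Gamma$ is algebraic

Put $q(t)=t^2+t^{-2}$, and define
$$u(z)=\begin{cases}q(\tau(s)),& z\in\overline{\Omega_+},\ \ J_+(s)=f_+(z),\\[2pt] q(\lambda(\tau(s))),& z\in\overline{\Omega_-},\ \ J_-(s)=f_-(z).\end{cases}$$

In the first line the two roots are $s$ and $1/s$, and by (4) they give the same value. So $u$ is a nonconstant rational function of $f_+$ there. In the second line the roots are $s$ and $-1/s$, and by (3) and (4) they give the same value. So there $u$ is a rational function of the holomorphic function $\overline{f_-}$.

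On $\Gamma$ we may use the same $s\in C$ in both lines, by (5). Then $\tau(s)\in\Lambda$ is fixed by $\lambda$, so the two values agree, and they are finite. By Morera's theorem, $u$ is a nonconstant rational function on $\widehat{\mathbb C}$.

The set $q(\Lambda)$ has a real rational parametrization, so it lies in the zero set of a nonzero real polynomial $P_0$. Since $u(\Gamma)\subset q(\Lambda)$, the real rational function $P_0(\operatorname{Re}u,\operatorname{Im}u)$ vanishes on $\Gamma$. It is not identically zero, because $u$ is an open map. Hence $\Gamma$ is algebraic.

### Step 4. $\Gamma$ lies on no rational lemniscate

Suppose a nonconstant rational function has constant modulus on $\Gamma$. Composing with a Möbius map gives a nonconstant rational function $R$ with $R(\Gamma)\subset\mathbb R\cup\{\infty\}$.

Let $\mathcal A$ be the open annulus between $\mathbb T$ and $C$. The functions
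$$b_+=R\circ f_+^{-1}\circ J_+,\qquad b_-=\overline{R\circ f_-^{-1}\circ J_-}$$
are nonconstant and meromorphic in a neighbourhood of $\overline{\mathcal A}$. By (5) they agree on $C$, so they are a single function $b$. It maps $C$ into $\mathbb R\cup\{\infty\}$.

On $\mathbb T$, the first formula gives $b(s)=b(1/s)$ and the second gives $b(s)=b(-1/s)$. Hence $b(s)=b(-s)$ on $\mathbb T$.

The set $\mathcal A\cap(-\mathcal A)$ is a convex open set with the closed unit disc removed from its interior, so it is connected. Thus $b(s)=b(-s)$ throughout this set. The point $s_0$ lies on its boundary, and $b$ is meromorphic near $\pm s_0$. So the identity also holds near $s_0$.

It follows that near $s_0$ the function $b$ maps both $C$ and $-C$ into $\mathbb R\cup\{\infty\}$. If $b$ has local degree $\ell$ at $s_0$, the angle between these curves must be a multiple of $\pi/\ell$. But the angle is $\vartheta$, and $\vartheta/\pi$ is irrational. This contradiction proves Theorem D. ∎
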